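# A Linear Matrix Inequality Formulation of Einstein's Vacuum Field Equations

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We show that the initial value problem for the vacuum Einstein equations is solved exactly by a semidefinite program. The first-order matrix form of the equations is replaced by linear differential equations and one linear matrix inequality, and a time-weighted trace is minimized. On any compact time interval on which a smooth solution exists in the chosen gauge, that solution is the only minimizer once the weight is steep enough. No smallness or symmetry is assumed. On a periodic box, finite-difference versions of the program converge from consistency alone, with no stability condition and with rough, constraint-violating errors allowed in the data.

The vacuum field equations $R_{\mu\nu}=0$ are nonlinear equations of second order for the metric, and in harmonic coordinates they determine it from its initial data.[1] Wild arranged them as two first-order matrix equations, one linear in the metric and one of Riccati type in the connection, and suggested that Riccati theory might be put to work on them.[2] Other formulations reduce the nonlinearity to a quadratic one,[3] even within a symmetric hyperbolic system.[4] Brenier has read the equations as optimality conditions for a generalized transport problem,[5] and Ricci curvature can be described by convexity of entropy in a given space-time.[6] To our knowledge none of these yields a convex problem that determines the metric from its initial data. Here we shall construct one, in which every equation is linear.

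A classical way to treat a Riccati equation is to trade it for a linear matrix inequality,[7] and the same relaxation is standard for quadratic optimization problems.[8] The question is always whether it is exact. The closest results for evolution equations begin with Brenier, who recovered smooth flows of an ideal fluid, for short times, from a concave maximization problem.[9] Vorotnikov extended this to other systems, and reached long times by means of decreasing time weights.[10] We borrow both the relaxation and the weight. Their exactness proofs obtain the Lagrange multiplier from a conserved, strictly convex energy or entropy density, and no such density is available for gravitation. For nonconservative systems, Acharya and Vorotnikov obtain exactness by centering the cost at a "base state" built from the solution.[11] Convergence without a Courant condition has been proved for discretizations of Brenier's problem for scalar equations,[12] and Klibanov's weighted least-squares functionals are convex on prescribed bounded sets.[13] Our argument needs no conserved density, base state or bound on the competitors. We construct the multiplier from the adjoint of the linearized field equations, and show that it becomes small when the metric and the connection are weighted in the right proportion.

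Let $\Sigma$ be a closed Riemannian manifold of dimension $n\ge2$, and give the slab $[0,T]\times\Sigma$ the positive definite product metric as a reference. Components refer to its orthonormal frames, with index $0$ along the time $t$. Its covariant derivative is written $\partial_\mu$ and its Ricci tensor $\bar R_{\mu\nu}$. Dot products, norms, integrals and formal adjoints (marked $T$) all refer to this metric. On a flat torus $\partial_\mu$ is the partial derivative and $\bar R_{\mu\nu}=0$. We work in the region

$$\Omega=\{\theta(x)<t<T\},$$

where $\theta\ge0$ is smooth, with data on its lower boundary $\Sigma_0=\{t=\theta(x)\le T\}$. The choice $\theta=0$ gives the whole slab. If $\theta>T$ outside a ball, $\Omega$ is a lens-shaped region, so that the results also apply to portions of spatially open space-times.

The unknowns are the symmetric matrix $\mathbf K$, which is the inverse of the metric matrix $\mathbf G$, and the connection matrices $(\Gamma_\mu)^\alpha{}_\beta=\Gamma^\alpha{}_{\mu\beta}=\Gamma^\alpha{}_{\beta\mu}$, measured from the reference connection. The equations are

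$$A_\mu\equiv\partial_\mu\mathbf K+\Gamma_\mu\mathbf K+\mathbf K\Gamma_\mu^T=0,\tag{1a}$$

$$B_{\mu\nu}\equiv\bar R_{\mu\nu}+\partial_\lambda\Gamma^\lambda{}_{\mu\nu}-\partial_{(\mu}\operatorname{tr}\Gamma_{\nu)}+\Gamma^\lambda{}_{\mu\nu}\operatorname{tr}\Gamma_\lambda-\operatorname{tr}(\Gamma_\mu\Gamma_\nu)=0,\tag{1b}$$

$$Z^\lambda\equiv K^{\mu\nu}\Gamma^\lambda{}_{\mu\nu}-F^\lambda=0.\tag{1c}$$

The first says that the connection is that of Levi-Civita, and the second that its Ricci tensor vanishes. They are Wild's pair, written for the inverse metric. The third is the generalized harmonic gauge with a prescribed smooth source $F$.[14]

By a *regular solution* we mean a smooth Lorentzian $\mathbf K_*$ on the closed slab, with $K_*^{00}<0$, which together with its Levi-Civita connection $\Gamma_*$ satisfies (1) in $\Omega$. A smooth solution with spacelike slices that is given only on $\overline\Omega$ becomes one when its lapse, shift and spatial metric are extended smoothly. Every smooth vacuum metric with spacelike slices solves (1) for some $F$, and smooth vacuum data on $\Sigma$ generate a regular solution for some $T>0$.[1,14]

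Choose $0<\varepsilon\le1$, and stack the unknowns into a column vector $u=(\mathbf K,\varepsilon\Gamma)$, normalized so that $|u|^2=|\mathbf K|^2+\varepsilon^2|\Gamma|^2$. In four dimensions it has fifty entries. The scaled left sides of (1) take the form

$$\mathcal E(u)\equiv(\varepsilon A,\ \varepsilon^2B,\ \varepsilon Z)=\varepsilon Lu+Q(uu^T)-d,\tag{2}$$

where $d=(0,-\varepsilon^2\bar R,\varepsilon F)$ is known. The linear first-order operator $L$ collects the derivative terms, and the linear map $Q$ on symmetric matrices collects the products. Neither depends on $\varepsilon$.

By the Cauchy-Schwarz inequality, the product terms in (1a), (1b) and (1c) are bounded by $2|\Gamma||\mathbf K|$, $(1+\sqrt{n+1})|\Gamma|^2$ and $|\Gamma||\mathbf K|$. Since $5\le2(1+\sqrt{n+1})^2$, summing squares gives $|Q(uu^T)|\le(1+\sqrt{n+1})|u|^2$. The spectral decomposition then gives, for every positive semidefinite $\mathbf X$,

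$$\kappa\,|Q(\mathbf X)|\le\operatorname{tr}\mathbf X,\qquad \kappa=\frac1{1+\sqrt{n+1}}.\tag{3}$$

We now replace $uu^T$ by an independent symmetric matrix $\mathbf M$, and retain only the linear matrix inequality

$$\begin{bmatrix}1&u^T\\ u&\mathbf M\end{bmatrix}\succeq0,\tag{4}$$

which is equivalent to $\mathbf M-uu^T\succeq0$. Let $u_0$ be any smooth field taking the prescribed initial values on $\Sigma_0$. A pair $u\in L^2(\Omega)$, $\mathbf M\in L^1(\Omega)$ is called *admissible, with residual* $E\in L^1(\Omega)$, if (4) holds almost everywhere and

$$\int_\Omega\Big[\varepsilon(u-u_0)\cdot L^T\varphi+\varphi\cdot\big(\varepsilon Lu_0+Q(\mathbf M)-d\big)\Big]=\int_\Omega\varphi\cdot E\tag{5}$$

for all smooth $\varphi$ on the slab that vanish at $t=T$. Equation (5) is the weak form of $\varepsilon Lu+Q(\mathbf M)-d=E$ with the initial condition. It is linear, and depends on $u_0$ only through its values on $\Sigma_0$.

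A *weight* is a smooth function $w(t)$ on $[0,T]$ such that

$$w(T)=0,\qquad 0<w\le-\varepsilon^2w'\quad\text{for }t<T.\tag{6}$$

An example is $w=(1-t/T)^p$ with $\varepsilon^2=T/p$, for an integer $p\ge T$. The cost of an admissible pair is

$$J(u,\mathbf M)=\int_\Omega w\,\big(\operatorname{tr}\mathbf M+\kappa|E|\big).\tag{7}$$

If we require $E=0$, minimizing $J$ is a semidefinite program: the cost and the equations are linear, and the only other condition is (4). If we leave $E$ free, the last term is a penalty, which will prove to be exact in the usual sense.[15] Our main result covers both versions.

*Theorem 1. Let $(\mathbf K_*,\Gamma_*)$ be a regular solution with the prescribed initial values, and put $u_*=(\mathbf K_*,\varepsilon\Gamma_*)$ and $J_*=\int_\Omega w|u_*|^2$. There is an $\varepsilon_0\in(0,1]$ such that, for every $\varepsilon\le\varepsilon_0$, every weight and every admissible pair,*

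$$\tfrac12\mathcal N\le J(u,\mathbf M)-J_*\le\tfrac32\mathcal N,\qquad \mathcal N=\int_\Omega w\Big(|u-u_*|^2+\operatorname{tr}(\mathbf M-uu^T)+\kappa|E|\Big).\tag{8}$$

*In particular $(u_*,u_*u_*^T)$ is the unique minimizer, with or without the condition $E=0$. The number $\varepsilon_0$ depends only on $\Sigma$ and on bounds for $\mathbf K_*$, $\mathbf G_*$, $1/K_*^{00}$ and finitely many of their derivatives. It does not otherwise depend on $T$.*

The competitors need not be continuous, Lorentzian or close to the solution. To prove the theorem we construct a multiplier. Let $Q^T\varphi$ be the symmetric matrix defined by $\operatorname{tr}[(Q^T\varphi)\mathbf X]=\varphi\cdot Q(\mathbf X)$.

*Lemma. There is an $\varepsilon_0$, depending only on the quantities just listed, such that for every $\varepsilon\le\varepsilon_0$ and every weight there is a smooth $\varphi$ on the slab with*

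$$\varepsilon L^T\varphi+2(Q^T\varphi)u_*=2w\,u_*,\qquad|\varphi|\le\tfrac12\kappa w.\tag{9}$$

The proof begins by linearizing (1). Within it we drop the asterisks, write $\nabla$ for the Levi-Civita derivative of the solution, and move indices with its metric. An arbitrary variation $(k,\gamma)$ of $(\mathbf K,\Gamma)$ produces the following variations of $A$, $B$ and $Z$:

$$a_{\mu\alpha\beta}=\nabla_\mu k_{\alpha\beta}+\gamma_{\alpha\mu\beta}+\gamma_{\beta\mu\alpha},$$

$$b_{\mu\nu}=\nabla_\lambda\gamma^\lambda{}_{\mu\nu}-\nabla_{(\mu}\gamma^\lambda{}_{\nu)\lambda},\qquad z^\lambda=K^{\mu\nu}\gamma^\lambda{}_{\mu\nu}+\Gamma^\lambda{}_{\mu\nu}k^{\mu\nu}.$$

The usual permutation of indices solves the first relation for $\gamma$:

$$\gamma_{\lambda\mu\nu}=\hat a_{\lambda\mu\nu}-\nabla_{(\mu}k_{\nu)\lambda}+\tfrac12\nabla_\lambda k_{\mu\nu},\qquad\hat a_{\lambda\mu\nu}=\tfrac12(a_{\mu\lambda\nu}+a_{\nu\lambda\mu}-a_{\lambda\mu\nu}).\tag{10}$$

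With $V_\lambda=\nabla^\mu k_{\mu\lambda}-\frac12\nabla_\lambda k^\mu{}_\mu$, the other two become

$$b_{\mu\nu}=\tfrac12\nabla^\lambda\nabla_\lambda k_{\mu\nu}-\nabla_{(\mu}V_{\nu)}+(\mathcal Rk)_{\mu\nu}+\nabla^\lambda\hat a_{\lambda\mu\nu}-\nabla_{(\mu}\hat a^\lambda{}_{\nu)\lambda},$$

$$z_\lambda=\hat a_{\lambda\mu}{}^\mu-V_\lambda+\Gamma_{\lambda\mu\nu}k^{\mu\nu}.$$

Here $\mathcal Rk$ is the undifferentiated curvature term that comes from commuting derivatives. Eliminating $V$ gives

$$\tfrac12\nabla^\lambda\nabla_\lambda k_{\mu\nu}-\nabla_{(\mu}\big(\Gamma_{\nu)\alpha\beta}k^{\alpha\beta}\big)+(\mathcal Rk)_{\mu\nu}=b_{\mu\nu}-\nabla^\lambda\hat a_{\lambda\mu\nu}+\nabla_{(\mu}\big(\hat a^\lambda{}_{\nu)\lambda}+\hat a_{\nu)\lambda}{}^\lambda-z_{\nu)}\big).\tag{11}$$

We need only the structure of the identities (10) and (11). After raising the free indices in (11), they read

$$\gamma=S_1k+S_2a,\qquad Pk=S_3a+S_4b+S_5z.\tag{12}$$

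The operators $S_1,S_3,S_5$ are of first order, $S_2$ and $S_4$ are algebraic, and $P$ has the scalar principal part $\frac12K^{\mu\nu}\partial_\mu\partial_\nu$. All the coefficients are smooth on the slab and independent of $\varepsilon$ and $w$.

The adjoint $P^T$ has the same principal part, and the compact slices of constant $t$ are spacelike. We may therefore use the standard theorem on linear wave systems.[16] For smooth $f$, the problem $P^T\psi=f$ with $\psi=\partial_t\psi=0$ at $t=T$ has a unique smooth solution. For each integer $s\ge0$ this solution obeys

$$\|\psi(t)\|_{H^{s+1}}+\|\partial_t\psi(t)\|_{H^s}\le C_0\int_t^Te^{C_0(t'-t)}\|f(t')\|_{H^s}\,dt',\tag{13}$$

where the norms are taken on $\Sigma$, and $C_0$ depends only on $s$ and the quantities listed in Theorem 1. We choose

$$f=2w\mathbf K+2\varepsilon^2S_1^T(w\Gamma),$$

$$\varphi=\big(\varepsilon^{-1}S_3^T\psi+2\varepsilon wS_2^T\Gamma,\ \ \varepsilon^{-2}S_4^T\psi,\ \ \varepsilon^{-1}S_5^T\psi\big).\tag{14}$$

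Let $v=(k,\varepsilon\gamma)$ be smooth and compactly supported in the interior of the slab. Using the two identities (12) in turn, we find

$$\int2w\,u\cdot v=\int\big(f\cdot k+2\varepsilon^2w\,S_2^T\Gamma\cdot a\big)=\int\big(\psi\cdot Pk+2\varepsilon^2w\,S_2^T\Gamma\cdot a\big)=\int\varphi\cdot(\varepsilon a,\varepsilon^2b,\varepsilon z).$$

By (2), $(\varepsilon a,\varepsilon^2b,\varepsilon z)=\varepsilon Lv+Q(uv^T+vu^T)$. Since $v$ is arbitrary, the equation in (9) follows.

It remains to bound $\varphi$. Fix $s>n/2$. Condition (6) gives $\|f(t)\|_{H^s}\le C(w+\varepsilon^2|w'|)\le2C\varepsilon^2|w'|$. Integration by parts and (6) also give

$$Y(t)\equiv\int_t^Te^{C_0(t'-t)}|w'|\,dt'=w(t)+C_0\int_t^Te^{C_0(t'-t)}w\,dt'\le w(t)+C_0\varepsilon^2Y(t),$$

so $Y\le2w$ when $C_0\varepsilon^2\le\frac12$. By (13) and the Sobolev inequality, $\psi$ and all its first derivatives are then bounded pointwise by $C\varepsilon^2w(t)$. Integrating $\partial_t\psi$ back from $T$, and using (6) once more, improves the bound on $\psi$ itself:

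$$|\psi|\le C\varepsilon^2\int_t^Tw\,dt'\le C\varepsilon^4w(t).$$

The factor $\varepsilon^{-2}$ in (14) multiplies only the undifferentiated $\psi$. Hence $|\varphi|\le C_1\varepsilon w$, with $C_1$ depending only on the listed quantities. The lemma follows with $\varepsilon_0=\min\{1,(2C_0)^{-1/2},\kappa/(2C_1)\}$.

We can now prove Theorem 1. For an admissible pair put

$$v=u-u_*,\qquad\mathbf X=vv^T+(\mathbf M-uu^T)\succeq0,$$

so that $\mathbf M-u_*u_*^T=u_*v^T+vu_*^T+\mathbf X$. The pair $(u_*,u_*u_*^T)$ is admissible with zero residual. The multiplier of the lemma vanishes at $t=T$, so it may be used in (5) for both pairs. Subtracting the two equations and applying (9), we obtain

$$2\int_\Omega w\,u_*\cdot v=\int_\Omega\varphi\cdot\big(E-Q(\mathbf X)\big).$$

Since $\operatorname{tr}\mathbf M-|u_*|^2=2u_*\cdot v+\operatorname{tr}\mathbf X$, it follows that

$$J(u,\mathbf M)-J_*=\mathcal N+\int_\Omega\varphi\cdot\big(E-Q(\mathbf X)\big).$$

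By (3) and (9), the last integrand is at most $\frac12w(\kappa|E|+\operatorname{tr}\mathbf X)$ in absolute value. This proves (8), and uniqueness follows because $w>0$ in $\Omega$.

The theorem has a converse which presupposes no solution. Suppose that a smooth admissible pair has $E=0$ and that the matrix in (4) has rank one. Then $\mathbf M=uu^T$, so (1) holds, and the boundary term of (5) shows that $\mathbf K$ takes its prescribed values on $\Sigma_0$. The time component of (1a) transports $\mathbf K$ by congruence, so it stays Lorentzian if it starts so. Such a pair is therefore a vacuum space-time.

The program also has an explicit dual, of the type introduced by Brenier.[9] For any smooth $\varphi$ with $|\varphi|\le\frac12\kappa w$, inequality (3) shows that $\mathbf W=w\mathbf I-Q^T\varphi\succeq\frac12w\mathbf I$. Define

$$u_\varphi=\tfrac12\varepsilon\mathbf W^{-1}L^T\varphi,\qquad\mathcal D(\varphi)=\int_\Omega\Big[\varepsilon u_0\cdot L^T\varphi-\varphi\cdot(\varepsilon Lu_0-d)-u_\varphi\cdot\mathbf Wu_\varphi\Big].$$

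The functional $\mathcal D$ is concave, since $y\cdot\mathbf W^{-1}y$ is jointly convex in $y$ and $\mathbf W$. Whenever it is finite, substituting (5) and completing the square gives

$$J(u,\mathbf M)\ge\int_\Omega(w\operatorname{tr}\mathbf M-\varphi\cdot E)\ge\mathcal D(\varphi)+\int_\Omega(u-u_\varphi)\cdot\mathbf W(u-u_\varphi),$$

with equality for $(u_*,u_*u_*^T)$. Equation (9) says precisely that the multiplier of the lemma has $u_\varphi=u_*$. Under the hypotheses of Theorem 1, therefore, the maximum of $\mathcal D$ is attained and equals $J_*$, and every maximizer returns the solution as $u_\varphi$. Moreover, any primal and dual trial fields satisfy

$$\int_\Omega w|u-u_*|^2\le2\big[J(u,\mathbf M)-\mathcal D(\varphi)\big].\tag{15}$$

The right side can be evaluated without knowing the solution.

The dependence of $\varepsilon_0$ on the solution cannot be removed. Fix any $\varepsilon$ and $w$, and on a flat torus with $\theta=0$ and $F=0$ take $\mathbf K_*=\sigma\operatorname{diag}(-1,1,\dots,1)$ and $\Gamma_*=0$. Let $u$ agree with $u_*$ except that $K^{11}=\sigma-t$. Let $y=(k,\gamma)$ have $k^{01}=k^{10}=\gamma^1{}_{00}=1$ and all other components zero. Then $|y|^2=3$, and the only nonzero component of $Q(yy^T)$ is a $2$ in the position of $A_0^{11}$. Hence $\mathbf M=uu^T+\frac12\varepsilon yy^T$ is admissible with $E=0$, and

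$$J(u,\mathbf M)-J_*=\int_\Omega w\big(t^2-2\sigma t+\tfrac32\varepsilon\big),$$

which is negative for large $\sigma$. We shall see, however, that a convergent method need not know $\varepsilon_0$.

For numerical work the matrix $\mathbf M$ can be eliminated. By (3), adding a positive semidefinite matrix to $uu^T$ never lowers $\operatorname{tr}\mathbf M+\kappa|E|$. The minimum of (7) over $\mathbf M$ is thus

$$I(u)=\int_\Omega w\big(|u|^2+\kappa|\mathcal E(u)|\big).\tag{16}$$

As a partial minimum of a convex function, $I$ is convex, although $\mathcal E$ contains the full nonlinearity of the field equations.

Now take $\Sigma=\mathbb R^n/\mathbb Z^n$, $\theta=0$, $w=(1-t/T)^p$ and $\varepsilon^2=T/p$. Introduce a periodic grid of spacing $h\le1$ and time levels $t_j=j\tau$, with $\tau=T/m\le1$. Replace $\partial_t$ by any fixed backward formula

$$\tau^{-1}\sum_{i=0}^{\ell}c_i\,u(t-i\tau)$$

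of order $r\ge1$, and each spatial derivative by any fixed difference formula of order $r$. This defines $L_h$, and through (2) it defines $\mathcal E_h$.

Starting values are prescribed on the levels $j<\ell$. Let $\delta$ be $h^n$ times the sum, over these nodes, of their errors in $\mathbf K$ and $\Gamma$. The errors may be arbitrarily rough and need not satisfy any constraint. The unknowns lie on the levels $\ell\le j<m$, and $\sum_h$ denotes $\tau h^n$ times the sum over their nodes. We minimize

$$I_h(u)=\sum\nolimits_hw\big(|u|^2+\kappa|\mathcal E_h(u)|\big).$$

This function is convex and coercive, so it has a minimum. Restoring $\mathbf M$ at each node turns its minimization into a finite semidefinite program.

*Theorem 2. Let a regular solution be given, and let $p\ge\max\{2r+2,\,T/\varepsilon_0^2\}$. Suppose that $I_h(u_h)\le\min I_h+\zeta$ and $\tau^r+h^r+\delta+\zeta\le\eta$. Then*

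$$\sum\nolimits_hw\big(|u_h-u_*|^2+|\mathcal E_h(u_h)|\big)\le C\,p^{2r+4}\,\eta,\tag{17}$$

*where $C$ depends only on the solution, $T$ and the difference formulas. If $\eta\to0$ and $p=\lceil\sqrt{\log(1/\eta)}\,\rceil$, then for every regular solution and every $T'<T$ the discrete $L^2$ errors of $\mathbf K$ and $\Gamma$ on $t\le T'$ are at most $\eta^{1/2-o(1)}$.*

We first need higher derivatives of the multiplier. In every $H^s$, the time derivatives of $f$ of order at most $r$ are bounded by $Cp^{r+1}(1-t/T)^{p-r-1}$. This bound decreases with $t$, so by (13) it also holds for $\psi$ and $\partial_t\psi$ in every $H^s$. Solving $P^T\psi=f$ for $\partial_t^2\psi$ and differentiating extends it to all derivatives of $\psi$ of order at most $r+2$. Since $\varepsilon^{-2}=p/T$ and $p-r-1\ge p/2$, formula (14) gives

$$|\partial^j\varphi|\le Cp^{r+2}w^{1/2},\qquad j\le r+1.$$

In particular the extension of $\varphi$ by zero to $t>T$ is of class $C^{r+1}$.

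Let $L_h^T$ be the transposed difference operator, obtained by reflecting the stencils. It approximates $L^T$ to order $r$. It samples only present and later times, where $w$ is no larger. Taylor's theorem therefore shows that $\rho=\varepsilon(L_h^T-L^T)\varphi$ satisfies, at each unknown node,

$$|\rho|\le Cp^{r+2}(\tau^r+h^r)\,w^{1/2}.\tag{18}$$

Next let $\tilde u$ equal $u_*$ at the unknown nodes and the starting values at the others. The starting errors enter $\mathcal E_h(\tilde u)$ only through the time difference, on at most $\ell$ levels. Its factor $\tau^{-1}$ is cancelled by the factor $\tau$ in $\sum_h$. Consistency thus gives

$$\sum\nolimits_h|\mathcal E_h(\tilde u)|\le C(\tau^r+h^r+\delta),\tag{19}$$

uniformly in $\varepsilon\le1$.

The difference $v=u_h-\tilde u$ vanishes for $j<\ell$, and $\varphi$ vanishes for $j\ge m$. Summation by parts has no boundary terms, and (9) yields

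$$2\sum\nolimits_hw\,u_*\cdot v=\sum\nolimits_h\varphi\cdot\big[\mathcal E_h(u_h)-\mathcal E_h(\tilde u)-Q(vv^T)\big]-\sum\nolimits_h\rho\cdot v.$$

Using (3), the bound $|\varphi|\le\frac12\kappa w$, and $|\rho||v|\le\frac14w|v|^2+|\rho|^2/w$, we find

$$I_h(u_h)-\sum\nolimits_hw|u_*|^2\ge\sum\nolimits_h\Big[\tfrac14w|v|^2+\tfrac12\kappa w|\mathcal E_h(u_h)|-\tfrac12\kappa w|\mathcal E_h(\tilde u)|-\frac{|\rho|^2}{w}\Big].$$

On the other hand $I_h(u_h)\le I_h(\tilde u)+\zeta$, so the left side is at most $\kappa\sum_hw|\mathcal E_h(\tilde u)|+\zeta$. Inserting (18) and (19) proves (17).

For the last assertion, the stated $p$ tends to infinity and so eventually meets the hypothesis. On $t\le T'$ we have $w\ge(1-T'/T)^p=\eta^{o(1)}$, while $p^{2r+4}$ and $\varepsilon^{-2}$ are both $\eta^{-o(1)}$. The bound on the errors of $\mathbf K$ and $\Gamma$ now follows from (17), and the proof is complete.

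The formulation has several limitations. It recovers smooth solutions in a prescribed gauge, and gives no new existence theorem for them. The bound (15) is guaranteed only for $\varepsilon\le\varepsilon_0$. The rate in Theorem 2 is essentially half the order of the difference formulas, and we do not claim that it is sharp. A steep weight also makes late times poorly conditioned, although on a slab of thickness $T\le\varepsilon_0^2$ the linear weight $p=1$ already suffices for Theorem 1. We report no computations, and make no claim of speed over time stepping.

The advantage is that hyperbolicity is needed only in the proof. The program uses equations (1) as they stand, with no reduction to an evolution system, no constraint damping and no added dissipation. Theorem 2 imposes no relation between $\tau$ and $h$. It applies even to the backward differentiation formulas of order above six, which are unstable as marching schemes.[17] Every local minimum of the program is global, and the distance of any trial field from the true space-time is controlled by its excess cost.
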